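# Propp's toggling homomesy by completing a parallelogram

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joseph and Roby proved that, along any orbit of a Coxeter element of toggles on the independent sets of a path, mirror-image vertices are occupied equally often. We give a one-page, self-contained proof that treats all Coxeter elements at once. From an occupied cell of the orbit diagram we walk to the left boundary and to the right boundary, and then complete the parallelogram. Its fourth corner is an occupied cell in the mirror-image column. A short further argument shows that the whole diagram has a glide-reflection symmetry.

## 1. Introduction

Let $n\ge 2$, and let $\mathcal I_n$ be the set of subsets of $[n]=\{1,\dots,n\}$ that contain no two consecutive integers. The *toggle* $\tau_j:\mathcal I_n\to\mathcal I_n$ changes only the membership of $j$, according to the rule

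$$j\in\tau_j(S)\iff \text{none of } j-1,\ j,\ j+1 \text{ belongs to } S.$$

Each toggle is an involution. A *Coxeter element* is a product of $\tau_1,\dots,\tau_n$, each used once, in any order. Let $\chi_j(S)$ be $1$ if $j\in S$ and $0$ otherwise. A statistic is *$c$-mesic* if its average over every orbit is $c$.

**Theorem 1** (Joseph–Roby [1, Theorem 2.9 and Corollary 2.31]). *Under the action of any Coxeter element $w$ on $\mathcal I_n$:*

*(a) $\chi_j-\chi_{n+1-j}$ is $0$-mesic for every $j\in[n]$;*

*(b) $2\chi_1+\chi_2$ and $\chi_{n-1}+2\chi_n$ are $1$-mesic.*

The main assertion is (a). Propp conjectured it for $\varphi=\tau_n\cdots\tau_1$.

### Previous proofs

The simplest earlier proof I know is the original one [1]. It has four stages.

1. Local lemmas partition the 1s of a $\varphi$-orbit into "snakes", an idea inspired by Haddadan [4], and compare neighbouring snakes.
2. Each snake is encoded as a composition of $n-1$. A case analysis at both boundaries shows that the next snake carries the cyclically rotated composition.
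3. Initial and final segments of the rotated compositions are counted, which proves (a) for $\varphi$.
4. Any other Coxeter element is joined to $\varphi$ by admissible conjugations, using the proof of a lemma of Striker and Williams [5]. Orbit sums are then tracked through each conjugation.

Hanaoka and Sadahiro [2] extended (a), for $\varphi$, to sets whose elements are more than a prescribed distance apart. Their proof is longer and goes through a generalized rotation of binary words. Defant, Joseph, Macauley and McDonough [3] studied toggling on cycles, using two commuting bijections on the 1s of an orbit.

### What is new

We replace stages 2 and 3 by one explicit map, $p\mapsto A+B-p$, from the occurrences of vertex $j$ to those of vertex $n+1-j$. Stage 4 is not needed, because in staggered coordinates all Coxeter elements obey the same left–right symmetric rule. The proof therefore uses no compositions, no rotation theorem, no description of the orbits and no Coxeter theory. It is contained in Section 2 and relies on no cited result.

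The two local lemmas are known in other coordinates, and each is proved here in a few lines. Lemma 2 corresponds to [1, Lemma 2.18]. Lemma 3 combines the four interior cases of [1, Lemmas 2.23 and 2.24], and is the analogue of the commutation in [3]. Our right and left paths correspond to the snakes of [1] and the co-snakes of [3].

The staggered layout is that of frieze patterns [6]. Shifting columns to change the order of toggling appears in [1, §2.3] and, as "recombination", in [7]. The map $p\mapsto A+B-p$ is modelled on the parallelogram rule for the one-dimensional wave equation.

Section 3 is not needed for Theorem 1. It shows that this map is a glide reflection, a strengthening that I have not seen stated before.

## 2. Proof of Theorem 1

Fix a Coxeter element $w$ and a set $S\in\mathcal I_n$. Let $T$ be the size of the orbit of $S$, and let $c_j$ be the number of sets in this orbit that contain $j$.

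### The diagram

Put $h_1=1$. Put $h_{j+1}=h_j+1$ if $w$ applies $\tau_j$ before $\tau_{j+1}$, and $h_{j+1}=h_j-1$ otherwise. For every $t\in\mathbb Z$, record $\chi_j(w^tS)$ at the point $(j,\,h_j+2t)$.

This fills the *cells*, the points $(j,s)\in[n]\times\mathbb Z$ with $s\equiv j \pmod 2$. We call $j$ the column and $s$ the row. A cell containing $1$ is *live*. Every other point of $\mathbb Z^2$ is *dead*.

Consider the application of $\tau_j$ that produces the entry at $(j,s)$, where $s=h_j+2t$. The old state of $j$ is recorded in row $s-2$. The current state of a neighbour $i$ is recorded in row $h_i+2t=s-1$ if $i$ is toggled before $j$, and in row $h_i+2(t-1)=s-1$ if it is toggled after $j$.

Write $a=(1,1)$ and $b=(-1,1)$, and say that a point $p$ *blocks* the three points $p+a$, $p+b$ and $p+a+b$. The definition of a toggle now reads:

$$\textbf{A cell is live if and only if no live cell blocks it.}\tag{R}$$

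### Two local facts

A *right step* is a move from one live cell to another by $2a$ or $2a+b$. A *left step* is such a move by $2b$ or $2b+a$. Right steps increase the column, and left steps decrease it.

**Lemma 2.** *Exactly one right step leaves each live cell outside column $n$, and at most one right step enters any cell. The same holds for left steps, with column $1$ in place of column $n$.*

*Proof.* Let $p$ be live and outside column $n$. Then $p+2a+b$ is a cell, and its blockers are $p+a$, $p+a+b$ and $p+2a$. The first two are blocked by $p$, so by (R) exactly one of $p+2a$ and $p+2a+b$ is live. Two right steps cannot enter a cell $q$, because $q-2a-b$ blocks $q-2a$. For left steps, exchange $a$ and $b$. ∎

**Lemma 3.** *If $p\to p+r$ is a right step and $p\to p+\ell$ is a left step, then $q=p+r+\ell$ is live.*

*Proof.* The point $q$ is a cell, since its column lies between those of $p+\ell$ and $p+r$. Each of its three blockers is itself blocked by a live cell:

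- $q-a$ is blocked by $p+\ell$;
- $q-b$ is blocked by $p+r$;
- $q-a-b$ is blocked by $p+\ell$ if $r=2a+b$, by $p+r$ if $\ell=2b+a$, and by $p$ otherwise.

So all three are dead, and $q$ is live by (R). ∎

### Completing the parallelogram

Let $p$ be a live cell in column $j$. By Lemma 2, there is a unique path of left steps from $p$ to a cell $A$ in column $1$, and a unique path of right steps from $p$ to a cell $B$ in column $n$:

$$p=u_0,\ u_1,\ \dots,\ u_k=A,\qquad\qquad p=v_0,\ v_1,\ \dots,\ v_l=B.$$

Either path may have no steps. All the points

$$p_{x,y}=u_x+v_y-p\qquad(0\le x\le k,\ \ 0\le y\le l)\tag{1}$$

are live. This is clear if $x=0$ or $y=0$. Otherwise it follows by induction on $x+y$, applying Lemma 3 at $p_{x-1,y-1}$. In particular, the fourth corner

$$p^*=A+B-p$$

is live, and it lies in column $1+n-j$.

The map $p\mapsto p^*$ is injective. Indeed, $p_{k,0},\dots,p_{k,l}$ is a path of right steps from $A$ to $p^*$. By Lemma 2, we recover $A$ by retracing right steps from $p^*$ to column $1$. We recover $B$ likewise by retracing left steps to column $n$, and then $p=A+B-p^*$.

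Translation by $(0,2T)$ preserves the diagram, so it commutes with $p\mapsto p^*$. The map therefore remains injective modulo this translation. Modulo the translation, column $j$ has $c_j$ live cells. Hence $c_j\le c_{n+1-j}$. Replacing $j$ by $n+1-j$ gives equality, which proves (a).

For (b), let $s$ be odd and consider the cells $(1,s-2)$, $(2,s-1)$ and $(1,s)$. The first blocks the second, and the third is live exactly when the first two are dead. So exactly one of the three is live. Summing over a period gives $2c_1+c_2=T$. Symmetrically, $c_{n-1}+2c_n=T$. This proves Theorem 1. ∎

**Example.** Here is part of the diagram for $n=7$, $w=\varphi$ and $S=\{1,3,5\}$. The nine cells (1) for $p=(5,5)$ are bracketed.

```
 s\j   1   2   3   4   5   6   7

  5    1       0      [1]      1        p  = (5,5)
  6        0       0       0
  7    0      [1]      0       0
  8        0       0      [1]
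  9   [1]      0       0       0        A  = (1,9)
 10        0      [1]      0
 11    0       0       0      [1]       B  = (7,11)
 12       [1]      0       0
 13    0       0      [1]      0
 14        0       0       0
 15    1      [1]      0       1        p* = (3,15)
```

## 3. Further consequences

### The map is a glide reflection

**Theorem 4.** *For every $w$ and $S$ there is an integer $P$ such that the diagram is invariant under*

$$g(j,s)=(n+1-j,\ s+P).$$

*Thus the sequence $(\chi_{n+1-j}(w^tS))_{t\in\mathbb Z}$ is a shift of $(\chi_j(w^tS))_{t\in\mathbb Z}$. Moreover, $w^PS=S$, and one can take $P\equiv 1-n\pmod 4$ with $n-1\le P\le 3(n-1)$.*

The last sentence recovers the divisibility statement of [1, Theorem 4.12].

*Proof.* Live cells exist by (R). For a live cell $p=(j,s)$, let $m(p)=k+l$ be the total number of steps in its two paths. A step that crosses $d$ columns advances $4-d$ rows, and the two paths together cross $n-1$ columns. Hence

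$$p^*=\bigl(n+1-j,\ s+4m(p)-(n-1)\bigr).\tag{2}$$

We show that $m(p)$ is constant.

First, from a live cell $A$ in column $1$, a right step followed by a left step leads to the next live cell of column $1$. To see this, note that $A+a+b$ is dead, and consider the two possible right steps.

- If the step ends at $A+2a$, then $A+2a+2b$ is live. Its blockers $A+a+b$, $A+2a+b$ and $A+a+2b$ are all dead, the last because it lies in column $0$.
- If the step ends at $A+2a+b$, then this cell blocks $A+2a+2b$. It lies in column $2$, so its left step must end at $A+3a+3b$.

Now let $p\to p+r$ be any right step, and let $A$ be the end of the left path from $p$. The right path from $p+r$ is one step shorter than that from $p$. By (1), the left path from $p+r$ begins with the translate by $r$ of the left path from $p$. It reaches $A+r$, and by the preceding observation it needs exactly one more step.

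So right steps preserve $m$, and by symmetry so do left steps. Steps join every live cell to column $1$, and they join consecutive live cells of that column. Therefore $m$ is constant.

Put $P=4m-(n-1)$. The stated bounds follow from $(n-1)/2\le m\le n-1$. By (2), $g$ sends live cells to live cells. Conversely, if $g(p)$ is live, then so is $g^{2T}(p)=p+(0,2TP)$, and hence so is $p$. Finally, $g^2$ is translation by $(0,2P)$, so $w^PS=S$. ∎

This is consistent with the existence of non-reversible $\varphi$-orbits in [1]. Reversing each set of a $\varphi$-orbit also reverses the direction of time, whereas $g$ preserves it.

### Independence of the Coxeter element

The diagram also gives the general transfer statement [1, Theorem 2.30].

**Proposition 5.** *A linear combination of the $\chi_j$ that is $c$-mesic for one Coxeter element is $c$-mesic for all of them.*

*Proof.* Take the diagram of a $w$-orbit. Let $w'$ be another Coxeter element, with offsets $h'_j$, and put

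$$S'_t=\{\,j:(j,\,h'_j+2t)\text{ is live}\,\}.$$

This set is independent, because of the two cells read in adjacent columns, one blocks the other.

Apply the toggles of $w'$ to $S'_{t-1}$ one at a time. By the computation preceding (R), each $\tau_j$ in turn reads the three blockers of $(j,h'_j+2t)$. By (R), it produces the entry in that cell. Hence $w'S'_{t-1}=S'_t$.

So every $w$-orbit shares its diagram, and therefore the average of each $\chi_j$, with a $w'$-orbit. Since $w$ and $w'$ are arbitrary, the proposition follows. ∎

## References

[1] M. Joseph and T. Roby, *Toggling independent sets of a path graph*, Electron. J. Combin. 25(1) (2018), P1.18; arXiv:1701.04956.

[2] E. Hanaoka and T. Sadahiro, *A generalization of rotation of binary sequences and its applications to toggle dynamical systems*, arXiv:1909.01125.

[3] C. Defant, M. Joseph, M. Macauley and A. McDonough, *Torsors and tilings from toric toggling*, arXiv:2305.07627.

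[4] S. Haddadan, *Some instances of homomesy among ideals of posets*, arXiv:1410.4819.

[5] J. Striker and N. Williams, *Promotion and rowmotion*, European J. Combin. 33 (2012), 1919–1942.

[6] H. S. M. Coxeter, *Frieze patterns*, Acta Arith. 18 (1971), 297–310.

[7] D. Einstein and J. Propp, *Combinatorial, piecewise-linear, and birational homomesy for products of two chains*, arXiv:1310.5294.
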